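\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vth}{\vartheta}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\hH}{\hat H}
\newcommand{\hW}{\widehat W}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE Theta operators and the double elliptic\\[2mm] van Diejen system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a double elliptic deformation of the van Diejen system for any number $N$ of particles. Besides the Planck constant and two modular parameters, it depends on a pair coupling, sixteen external couplings and a twist. The Hamiltonians are ratios of $N+1$ difference operators which are elliptic in the coordinates and quasi-periodic in the momenta. These operators are defined by residue conditions rather than by a determinant. We prove that they exist and that their ratios commute as formal series in the momentum nome. Van Diejen's Hamiltonian is recovered in two different limits, each of which retains eight of the sixteen couplings. We also prove that the classical limit exists and is integrable.
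\end{abstract}

{\small\tableofcontents}

\subsection*{List of main notations}

{\small\noindent
$E=\mC/(\mZ+\tau\mZ)$ -- the elliptic curve, $E[2]$ -- its four half-periods, $\vth$ -- the odd theta function;\\
$q\in E^N$ -- positions of the particles; $T^n=e^{\hbar\,n\cdot\partial_q}$, $n\in\mZ^N$ -- shift operators;\\
$\omega$ -- the formal nome for the momenta;\\
$\eta$ -- the pair coupling; $\mu_1,\dots,\mu_8$ and $\tilde\mu_1,\dots,\tilde\mu_8$ -- the external couplings; $\sigma$ -- the twist;\\
$W$ -- the group of signed permutations, $\hW=W\ltimes\mZ^N$;\\
$\lambda_k=(1,\dots,1,0,\dots,0)$ with $k$ ones; $o(n)$ -- the number of odd entries of $n$.

\noindent
The parameters are called \emph{generic} if $1,\tau,\hbar,\sigma,\eta,\mu_1,\dots,\mu_8,\tilde\mu_1,\dots,\tilde\mu_8$ are linearly independent over $\mQ$. This is assumed unless stated otherwise. Statements about poles of a series in $\omega$ refer to each of its coefficients.
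}

\section{Introduction and summary}

\subsection{Brief review}

The double elliptic (Dell) model was proposed in \cite{BMMM} as a many-body system in which both coordinates and momenta enter through elliptic functions. Koroteev and Shakirov \cite{KS} suggested the quantum Hamiltonians $\hO_0^{-1}\hO_k$, where
\begin{equation}\label{KS}
\sum_{k\in\mZ}\lambda^k\hO_k=\sum_{n\in\mZ^N}\omega^{\sum_i(n_i^2-n_i)/2}(-\lambda)^{\sum_i n_i}\prod_{i<j}\frac{\vth(q_i-q_j+\eta(n_i-n_j))}{\vth(q_i-q_j)}\,T^n .
\end{equation}
Grekov and Zotov \cite{GZ} expressed this series as a determinant built from Ruijsenaars Lax operators and obtained a Manakov triple for its classical limit. Commutativity of the Hamiltonians, as formal series in $\omega$, was recently proved by Koroteev, who also identified their formal eigenfunctions \cite[Theorems 1.17 and 1.18]{K}. Related recent results are in \cite{GR,Z}.

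These works concern the root system of type $A$. At $\omega=0$ there is a richer model, the ${\rm BC}_N$ system of van Diejen \cite{vD}. It has a pair coupling and eight external couplings, and it degenerates to the Koornwinder and Inozemtsev systems. Its integrability for all $N$ is due to Komori and Hikami \cite{KH}; see also \cite{R}. The extension of the Dell model to this case is among the problems raised in \cite{GZ}. We know of no previous construction of it, classical or quantum.

The difficulty is that (\ref{KS}) is a theta average of shifts of one product. Van Diejen's operator also contains a potential, which is tied to its other coefficients only by cancellation of residues. We therefore look for properties which characterize (\ref{KS}), and solve for the operators having the same properties in type ${\rm BC}_N$.

Several ingredients are borrowed. The description of Hecke algebras by residue conditions is due to Ginzburg, Kapranov and Vasserot \cite{GKV}. Rains \cite{R} developed it for elliptic difference operators, including those of van Diejen, and this is the closest earlier work in method. Proving commutativity by cancelling poles goes back to Ruijsenaars \cite{Ru}. The product (\ref{C}) is modelled on the perturbative factor in the blow-up formula \cite{NY}, and the recursion (\ref{rec}) is of Zamolodchikov's type \cite{Zam}. The only non-elementary external result used, apart from basic sheaf cohomology, is the existence of equivariant Schubert classes \cite{KK}.

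\subsection{Outline of the paper and summary of results}

\begin{theorem}\label{main}
For every $N\ge1$ and generic parameters there are $W$-invariant operators $\hO_0,\dots,\hO_N$ with the following properties. Each is a formal series in $\omega^{1/4}$ whose terms are finite difference operators with coefficients in $\mC(E^N)$, and $\hO_0|_{\omega=0}=1$.
\begin{enumerate}
\item[(a)] Up to powers of $\omega$, they form a basis of the theta operators of level one (Definition \ref{def}). In particular, they are quasi-periodic under $T_i\to\omega T_i$ in the sense of (\ref{per}).
\item[(b)] The Hamiltonians
\begin{equation}\label{H}
\hH_k=\hO_0^{-1}\hO_k,\qquad k=1,\dots,N,
\end{equation}
commute with each other and are algebraically independent.
\item[(c)] At $\omega=0$ the operator $\hH_1$ is van Diejen's Hamiltonian with couplings $\eta,\mu$. The half-period shift $T_i\to\omega^{-1/2}T_i$ of all the momenta exchanges the roles of $\mu$ and $\tilde\mu$.
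\item[(d)] The $\hH_k$ have limits as $\hbar\to0$, and these are $N$ independent functions in involution.
\end{enumerate}
\end{theorem}

In \textbf{Section 2} we define theta operators and explain how (\ref{KS}) fits the definition. In \textbf{Section 3} we turn the definition into a recursion, show that it is compatible with products, and bound the number of solutions. In \textbf{Section 4} we solve the recursion at level one, which proves (a). \textbf{Section 5} proves (b), and \textbf{Section 6} proves (c) and (d). The appendices contain the theta function formulas, an extension lemma and the first correction in $\omega$.

\section{Theta operators}

\subsection{Roots, walls and weights}

An \emph{affine root} is a pair $a=(\alpha,m)$ of one of two kinds:
\[
\text{two-body: }\ \alpha=\pm e_i\pm e_j\ (i\ne j),\ m\in\mZ;\qquad
\text{one-body: }\ \alpha=\pm e_i,\ m\in\tfrac12\mZ .
\]
We regard it as the function $a(c)=\alpha\cdot c+m$ on $\mQ^N$ and put $\alpha^\vee=2\alpha/|\alpha|^2$. The reflections $s_a$ generate $\hW$.

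Fix a \emph{level} $r\in\{1,2\}$ and set $\sigma'=\sigma+2r\hbar$. An element $(\bar w,\nu)\in\hW$ acts by
\[
c\mapsto\bar wc+\nu,\qquad q\mapsto\bar wq+\sigma\nu,\qquad n\mapsto\bar wn+2r\nu .
\]
It then acts on the shifted point $q+\hbar n$ with step $\sigma'$. Put
\[
x_a=\alpha\cdot q+m\sigma\in E,\qquad h_a=h_a(n)=\alpha\cdot n+2rm\in\mZ .
\]
The same coordinate for the shifted point, computed with $\sigma'$, is $x_a+h_a\hbar$.

A \emph{wall} $(a,j)$ is one of the following divisors in $E^N$:
\[
x_a+j\hbar=0,\quad j\in\mZ\quad\text{(two-body)};\qquad
x_a+j\hbar=\zeta\in E[2],\quad j\in\tfrac12\mZ\quad\text{(one-body)}.
\]
By genericity the divisor determines $(a,j)$ up to a common sign. The \emph{partner} of $n$ at this wall is
\begin{equation}\label{partner}
n'=n+(j-h_a)\alpha^\vee,\qquad h_a(n')=2j-h_a(n).
\end{equation}
For $q$ on the wall, $s_a$ exchanges $q+\hbar n$ and $q+\hbar n'$.

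Introduce the elliptic functions (see Appendix A)
\begin{align}
\rho(x)&=\frac{\vth(x+\eta)}{\vth(x)}\cdot\frac{\vth(x+\frac\hbar2-\frac\eta2)}{\vth(x+\frac\hbar2+\frac\eta2)},\label{rho}\\
\rho_\mu(x)&=\frac{\prod_{i=1}^8\vth(x+\mu_i)}{\vth(2x)\vth(2x+\hbar)}\cdot\frac{\vth(x+\frac\hbar2+\varkappa)^2}{\vth(x+\frac\hbar2-\varkappa)^2},\qquad 4\varkappa=2\hbar-\sum_i\mu_i .\label{rhomu}
\end{align}
Set $\rho_a=\rho$ for two-body roots. For one-body roots set $\rho_a=\rho_\mu$ if $m\in\mZ$ and $\rho_a=\rho_{\tilde\mu}$ otherwise. This assignment is $\hW$-invariant. Finally, let
\[
v_a(x)=\rho_a(x)\rho_a(-x-\hbar)=v_a(-x-\hbar).
\]
The second factors of (\ref{rho}) and (\ref{rhomu}) cancel in $v_a$. Hence \emph{$v_a(x_a+i\hbar)$, $i\in\mZ$, has poles only on walls}. We write $v$ for the two-body function $v_a$.

For $c\in\mQ^N$ define the finite product
\begin{equation}\label{C}
C^c_n(q)=\prod_{a:\,h_a>0}\ \prod_{i=0}^{h_a-1}\pi^c_a(x_a+i\hbar),\qquad
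\pi_a^c=\begin{cases}v_a,&a(c)<0,\\ \rho_a,&a(c)=0,\\ 1,&a(c)>0.\end{cases}
\end{equation}
Each pair $\pm a$ contributes the weight of a path from $x_a$ to $x_a+h_a\hbar$ with steps $\pm\hbar$. The step $u\to u+\hbar$ has weight $\pi^c_a(u)$, and the reverse step has weight $\pi^c_{-a}(-u-\hbar)$. \emph{The product of these two weights is $v_a(u)$, whatever $c$ is.}

Let $R_b$ be the weight of the same path for the root $b$ when the step $u\to u+\hbar$ has weight $\rho_b(u)$ and the reverse step has weight $\rho_b(u)^{-1}$. Comparing the steps one at a time gives
\begin{equation}\label{gauge}
C_n^{c'}=C_n^c\prod_bR_b^{e_b},\qquad e_b=[b(c)>0]-[b(c')>0],
\end{equation}
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. The factor $R_b$ is the ratio of the values of one function at the two ends of the path. Thus (\ref{gauge}) is a gauge transformation.

\subsection{Definition and periodicity in the momenta}

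Given series $Z_n\in\mC(E^N)[[\omega^{1/8}]]$, $n\in\mZ^N$, form the operators
\begin{equation}\label{D}
D^c=\sum_{n\in\mZ^N}K^c_n(q)\,T^n,\qquad K_n^c=\omega^{|n-2rc|^2/4r}\,C^c_n\,Z_n .
\end{equation}

\begin{definition}\label{def}
The family $D=(D^c)$ is a \emph{theta operator} of level $r$ and twist $\sigma$ if:
\begin{enumerate}
\item[(T1)] $Z_{wn}(wq)=Z_n(q)$ for all $w\in\hW$;
\item[(T2)] the poles of $Z_n$ lie on walls;
\item[(T3)] if $a(c)=0$, then along each wall $(a,j)$ every $K^c_n$ has at most a simple pole and $K_n^c+K^c_{n'}$ is regular.
\end{enumerate}
\end{definition}

The operators $D^c$ are different presentations of one object. By (\ref{gauge}), $D^{c'}$ is obtained from $D^c$ by the substitution $T_i\to\omega^{c_i-c_i'}T_i$, a gauge transformation and multiplication by a power of $\omega$. On the other hand, (T1) gives $K^{wc}_{wn}(wq)=K^c_n(q)$. In particular $D^0$ is $W$-invariant, and
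\begin{equation}\label{per}
D^{c+\nu}=e^{-\sigma\nu\cdot\partial_q}\,D^c\,e^{\sigma'\nu\cdot\partial_q},\qquad\nu\in\mZ^N .
\end{equation}
So shifting the momenta by a period is compensated by shifting the coordinates by a multiple of $\sigma$, with factors which are the same for all theta operators of a given level and twist.

\subsection{Comparison with the Koroteev--Shakirov operator}

In type $A$ one uses the roots $(e_i-e_j,m)$ with $h_a=n_i-n_j+m$, the Gaussian factor $\omega^{|n|^2/2}$, and $\rho(x)=\vth(x+\eta)/\vth(x)$. Take $\sigma=-\eta$. For $x=q_i-q_j$ and $l=n_i-n_j>0$, the contribution of this pair of particles to $C_n^0$ telescopes:
\[
\prod_{u=0}^{l-1}\rho(x+u\hbar)\ \prod_{b=1}^{l-1}\prod_{u=0}^{l-b-1}v(x+b\eta+u\hbar)=\frac{\vth(x+l\eta)}{\vth(x)} .
\]
Thus the modes of (\ref{KS}) have the form (\ref{D}) with constant $Z_n$. In our case the $Z_n$ are non-trivial series.

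\section{Residue recursion and products}

\subsection{The recursion}

Fix a wall $(a,j)$ and $c$ with $a(c)=0$, and write $h=h_a(n)$. By genericity the roots other than $\pm a$ contribute neither a zero nor a pole to $C^c_n$ along the wall. From (\ref{rho})--(\ref{C}) we get:
\begin{equation}\label{poles}
\text{$C_n^c$ has a simple pole if $j\ne h$ and $j(j-h)\le0$, and is finite and non-zero otherwise.}
\end{equation}
Moreover,
\begin{equation}\label{delta}
\frac{|n'-2rc|^2-|n-2rc|^2}{4r}=\frac{j(j-h)}{r|\alpha|^2}=:\delta .
\end{equation}

\begin{lemma}\label{lrec}
Assume (T1) and (T2). Condition (T3) at the wall $(a,j)$ does not depend on the choice of $c$ with $a(c)=0$. It is equivalent to the following conditions for all $n$: the series $Z_n$ is regular along the wall if $\delta\le0$, and
\begin{equation}\label{rec}
Z_n+\omega^\delta\,\frac{C^c_{n'}}{C^c_n}\,Z_{n'}\quad\text{is regular along the wall if }\delta>0 .
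\end{equation}
\end{lemma}

\pf Let $a(c)=a(c')=0$. In (\ref{gauge}) we have $e_{\pm a}=0$ and $e_{s_ab}=e_b$. On the wall, passing from $n$ to $n'$ exchanges the endpoints of the paths for $b$ and $s_ab$, so $R_bR_{s_ab}$ is unchanged. Also $(n-n')\cdot(c-c')=0$. Hence the ratios $K^{c'}_n/K^c_n$ and $K^{c'}_{n'}/K^c_{n'}$ are finite, non-zero and equal on the wall. This proves the first claim.

If $j=h$, then $n'=n$, and (T3) says that $Z_n$ is regular. If $j=0\ne h$, then $n'=s_an$ and $s_a$ fixes the wall pointwise. By (\ref{poles}) a simple pole of $K_n^c$ means that $Z_n$ is regular, and the residues of $K^c_n$ and $K^c_{n'}$ are then opposite by (T1). In the remaining case we may exchange $n$ and $n'$ to have $\delta>0$. Then $C_n^c$ is finite and non-zero, $C^c_{n'}$ has a simple pole, and (T3) says that $Z_{n'}$ is regular and that (\ref{rec}) holds. \epf

\begin{lemma}\label{liou}
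The coefficients of the lowest power of $\omega$ occurring in the family $(Z_n)$ are constants, depending only on the orbit $\hW n$. Consequently the $\mC[[\omega^{1/8}]]$-module of theta operators of level $r$ is generated by at most $\binom{N+r}{r}$ elements.
\end{lemma}

\pf Since $\delta>0$ in (\ref{rec}), these coefficients have no poles on the compact variety $E^N$. A theta operator whose $Z_n$ all vanish at $\omega=0$ is $\omega^{1/8}$ times a theta operator. Hence lifts of a basis of the possible constant terms generate the module. The orbits are indexed by multisets of size $N$ in $\{0,\dots,r\}$. \epf

\subsection{Products}

\begin{lemma}\label{prod}
Let $D_1,D_2$ be theta operators of level one with twists $\sigma$ and $\sigma+2\hbar$. Then the products $D_1^cD_2^c$ form a theta operator of level two and twist $\sigma$.
\end{lemma}

\pf Let $n=n_1+n_2$. For each pair $\pm a$, the path for $n_1$ followed by the path for $n_2$ is the path for $n$, together with some edges traversed once in each direction. Each such edge has total weight $v_a$. Therefore
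\[
C^c_{n_1}(q)\,C^c_{n_2}(q+\hbar n_1)=M_{n_1n_2}(q)\,C^c_n(q),
\]
where $M_{n_1n_2}$ is a finite product of functions $v_a(x_a+i\hbar)$. It is independent of $c$ and $\hW$-covariant, and its poles lie on walls. Since
$\frac14|n_1-2c|^2+\frac14|n_2-2c|^2=\frac18|n-4c|^2+\frac18|n_1-n_2|^2$, the product has the form (\ref{D}) with
\[
Z_n(q)=\sum_{n_1+n_2=n}\omega^{|n_1-n_2|^2/8}M_{n_1n_2}(q)\,Z_{1,n_1}(q)\,Z_{2,n_2}(q+\hbar n_1).
\]
This gives (T1) and (T2).

For (T3), take a very general point $q_0$ of a wall $(a,j)$. Let $f$ be an $s_a$-invariant collection of holomorphic germs at the points $q_0+\hbar\mZ^N$. Partners $n\ne n'$ contribute $K^c_ng+K^c_{n'}\,g\circ s$ to $D^cf$. Here $s$ is the local reflection in the wall, and the germ $g(q)=f(q+\hbar n)$ is arbitrary. This contribution is holomorphic for all $g$ exactly when both coefficients have at most simple poles and their sum is regular. If $n=n'$, the condition is that $K^c_n$ be regular.

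So (T3) says that $D^cf$ is holomorphic for all such $f$. By (T1) the operator $D_2^c$ also takes $s_a$-invariant germs to $s_a$-invariant germs. Hence the property passes to $D_1^cD_2^c$. \epf

\section{Existence of the generating operators}

In this section $r=1$. The orbits of $\hW$ on $\mZ^N$ are then labelled by $o(n)$ and represented by $\lambda_0,\dots,\lambda_N$. Fix a very general point $q_*\in E^N$.

\begin{theorem}\label{exist}
For each $k=0,\dots,N$ there is a theta operator $D_k$ of level one with
\[
Z_n=\sum_{d\in\frac14\mZ_{\ge0}}\omega^dZ_n^{(d)},\qquad Z_n^{(0)}=[o(n)=k],\qquad Z^{(d)}_{\lambda_i}(q_*)=0\quad(d>0,\ 0\le i\le N).
\]
The functions $Z_n^{(d)}$ depend meromorphically on the parameters, and
\begin{equation}\label{order}
Z_n=O(\omega^{|o(n)-k|/4}).
\end{equation}
The operators $D_0,\dots,D_N$ form a basis of the theta operators of level one.
\end{theorem}

\pf Suppose that the coefficients of orders less than $d$ have been constructed and satisfy (T1), (T2) and the conditions of Lemma \ref{lrec}. Fix $n$. The recursion (\ref{rec}) prescribes a simple polar part of $Z_n^{(d)}$ along each wall with $0<\delta\le d$. There are finitely many such walls, because $j$ and $j-h$ are non-zero elements of $\frac12\mZ$ with bounded product. Let $Y$ be their union.

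We first show that these polar parts form a global section of $\mathcal O(Y)/\mathcal O$. This sheaf is Cohen--Macaulay with support $Y$, so its sections extend over subsets of codimension two in $Y$. It is therefore enough to work at a very general point $q_0$ of an irreducible subvariety $S\subset Y$ of codimension two in $E^N$.

\medskip\noindent\emph{Step 1: $S$ lies on only one wall $(a,j)$.} The coefficients of $Z_{n'}$ are regular at $q_0$. So we must show that the residue of $C^c_{n'}/C^c_n$ on the wall is regular at $q_0$. Choose $c$ so that $\pm a$ are the only roots vanishing at $c$. They contribute a function of $x_a$ alone, whose residue is a constant.

The other factors come from roots $b=(\beta,m_b)$ with $b(c)<0$. Those fixed by $s_a$ cancel in the ratio, and the rest form pairs $b,s_ab$. On the wall, let the paths of such a pair for $n$ go from $P$ to $Q$ and from $P^*$ to $Q^*$. With $l=\beta\cdot\alpha^\vee$ we have
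\[
P^*-P=lj\hbar,\qquad Q^*-Q=l(j-h)\hbar ,
\]
and the paths for $n'$ go from $P$ to $Q^*$ and from $P^*$ to $Q$. Order the points of $P+\hbar\mZ$ in the natural way. The exponent of $v_b(u)$ in $C^c_{n'}/C^c_n$ is
\[
\big([P\le u]-[P^*\le u]\big)\big([u<Q^*]-[u<Q]\big).
\]
Since $j(j-h)>0$, this exponent is non-negative. The residue is thus a constant times a product of functions $v_b$. These have poles only on other walls, and so are regular at $q_0$.

\medskip\noindent\emph{Step 2: $S$ lies on at least two walls.} Call $a$ \emph{resonant} if a wall $(a,j_a)$ passes through $q_0$. Equivalently, $s_a$ preserves $q_0+\hbar\mZ^N$. The vectors $\alpha$ of the resonant roots therefore form a root system, and it has rank two. Let $G$ be its Weyl group.

Lift $q_0$ to $\mC^N$. Apply to it a $\mQ$-linear map $\mC\to\mQ$ sending $\sigma$ to $1$ and $1,\tau,\hbar$ to $0$. This gives a point $c$ at which all resonant roots vanish. Doing the same with $\sigma$ and $\hbar$ exchanged shows that the hyperplanes $h_a=j_a$ have a common point. Hence the partner maps (\ref{partner}) generate an action of $G$ on $\mZ^N$ by reflections with a common fixed point. Let $O$ be the orbit of $n$.

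Near $q_0$, each $C^c_m$ with $m\in O$ is a unit times the reciprocal of the product of the walls specified in (\ref{poles}). Indeed, if $\beta$ is outside the plane of the resonant roots, then $x_b$ is non-constant on $S$. If $\beta$ is in that plane, then $x_b(q_0)$ is a rational combination of $1,\tau,\hbar,\sigma$. By genericity it then misses all zeros and poles involving $\eta$, $\mu$ or $\tilde\mu$.

Put $e=d+|n-2c|^2/4$ and let $k_m$ be the coefficient of $\omega^e$ in $K^c_m$. Call $m\in O$ \emph{far} if $|m-2c|>|n-2c|$. For far $m$ the function $k_m$ involves only orders less than $d$. It is therefore known, and (T3) holds for any two far partners. Define
\[
\ell_a=\alpha\cdot(q-q_0),\qquad
\Delta_m=\prod_{a\text{ resonant},\ h_a(m)>j_a}\ell_a,\qquad f_m=\Delta_mk_m .
\]
For far $m$ the germ $f_m$ is holomorphic. If $m'\ne m$ are partners at the wall $\ell_a=0$, then $\Delta_{m'}$ is the reflection of $\Delta_m$ in this wall, along which $\Delta_m$ has a simple zero. So regularity of $k_m+k_{m'}$ is equivalent to
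\[
f_m\equiv f_{m'}\pmod{\ell_a}.
\]
By Lemma \ref{ext}, the family $(f_m)$ extends from the far points to all of $O$ with these congruences preserved. Consider the germ $f_n/(\Delta_nC_n^c)$. By (\ref{poles}) it has at most simple poles, and only on the walls with $\delta>0$. By (\ref{delta}) these are exactly the walls at which the partner of $n$ is far. The congruences say that its polar parts are those prescribed by (\ref{rec}). This is the required local solution.

\medskip\noindent\emph{Step 3: the global problem.} The obstruction to lifting our section to $\mathcal O(Y)$ lies in $H^1(E^N,\mathcal O)$. By (T1) at lower orders, the section is invariant under the stabilizer of $n$ in $\hW$. This stabilizer contains $q\mapsto\sigma n-q$, which acts on $H^1(E^N,\mathcal O)$ by $-1$. So the obstruction vanishes.

We obtain $Z_n^{(d)}$, uniquely up to an additive constant. Averaging shows that it is invariant under the finite stabilizer of $n$. For $n=\lambda_i$ fix the constant by the value at $q_*$, and define the other $Z_n^{(d)}$ by (T1). This completes the induction.

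\medskip\noindent\emph{Step 4: the remaining claims.} Write $Z_n^{(d)}$ over a theta function denominator. Its numerator is the unique solution of a finite linear system with coefficients meromorphic in the parameters. Cramer's rule gives the meromorphic dependence.

If $d>0$ and $Z_n^{(d)}\ne0$, then by our normalization this function has a pole. Hence $Z_{n'}^{(d-\delta)}\ne0$ at some wall. At a one-body wall $\delta\ge\frac14$ and $|o(n)-o(n')|\le1$. At a two-body wall $\delta\ge\frac12$ and $|o(n)-o(n')|\le2$. Induction gives (\ref{order}). Finally, the $D_k$ form a basis by Lemma \ref{liou}. \epf

We now set
\begin{equation}\label{O}
\hO_k=\omega^{-k/4}D_k^0 .
\end{equation}
By (\ref{order}), the coefficient of $T^n$ in $\hO_k$ has order at least $(|n|^2+|o(n)-k|-k)/4\ge0$ in $\omega$. Order zero is possible only for $n\in\{0,\pm1\}^N$ with $o(n)\le k$. In particular $\hO_0|_{\omega=0}=1$, so $\hO_0$ is invertible. This proves Theorem \ref{main}(a).

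\section{Commutativity of the Hamiltonians}

It is convenient to work at a rational point $c$ with $\frac12>c_1>\dots>c_N>0$. Let $\ve$ be a root of $\omega$ such that all exponents below are integral in $\ve$. Put
\[
A_k=\omega^{-|\lambda_k-2c|^2/4}D_k^c ,
\]
and let $B_k$ be the same operator for the twist $\sigma+2\hbar$.

\begin{lemma}\label{lead}
$A_k=T^{\lambda_k}+O(\ve)$ and $B_k=T^{\lambda_k}+O(\ve)$.
\end{lemma}

\pf Among the vectors with $o(n)=i$, the distance $|n-2c|$ is smallest exactly at $\lambda_i$. Further, $|\lambda_i-2c|^2-|\lambda_{i-1}-2c|^2=1-4c_i$ has absolute value less than $1$. By (\ref{order}), the term of lowest order in $D_k^c$ is therefore the one with $n=\lambda_k$. No root has $a(c)\le0<h_a(\lambda_k)$, so $C^c_{\lambda_k}=1$. \epf

\begin{theorem}
The Hamiltonians (\ref{H}) commute and are algebraically independent.
\end{theorem}

\pf Put $L_k=A_0^{-1}A_k$ and $L'_k=B_kB_0^{-1}$.

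\medskip\noindent\emph{Step 1: quadratic relations.} The $\binom{N+2}2$ products $A_iB_j$ with $i\le j$ have distinct leading terms $T^{\lambda_i+\lambda_j}$. By Lemmas \ref{liou} and \ref{prod} they form a basis, over $\mC((\ve))$, of the span of the theta operators of level two. Since $A_lB_k-A_kB_l=O(\ve)$, its coordinates in this basis lie in $\ve\,\mC[[\ve]]$. Multiplying by $A_0^{-1}$ on the left and by $B_0^{-1}$ on the right, we get
\begin{equation}\label{quad}
L_lL'_k-L_kL'_l=\ve\sum_{i\le j}\beta^{ij}_{kl}\,L_iL'_j,\qquad \beta^{ij}_{kl}\in\mC[[\ve]],\qquad L_0=L_0'=1 .
\end{equation}
Let $\mathcal C$ be the algebra of series $\sum_{i\ge0}\ve^iP_i$, where the $P_i$ are non-commutative polynomials in the $L_k$ and $L_k'$. The case $k=0$ of (\ref{quad}) gives $L_l-L_l'\in\ve\mathcal C$. The general case then gives $[L_l,L_k]\in\ve\mathcal C$.

By iteration, every element of $\mathcal C$ is a series in $\ve$ whose coefficients are ordered polynomials in $L_1,\dots,L_N$. Distinct ordered monomials have distinct leading terms. Hence \emph{the leading coefficient of a non-zero element of $\mathcal C$ is a polynomial in the $T_i$ whose coefficients do not depend on $q$.}

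\medskip\noindent\emph{Step 2: such a leading term cannot come from a commutator.} Fix all parameters except $\hbar$, and regard the coefficients as meromorphic functions of $\hbar$. Suppose that the $L_k$ do not commute. Let $m$ be the lowest order at which some commutator is not identically zero. By Step 1,
\begin{equation}\label{comm}
[L_k,L_l]=\ve^mP_{kl}(T)+O(\ve^{m+1}),
\end{equation}
where the coefficients of the polynomials $P_{kl}$ are meromorphic in $\hbar$ and independent of $q$.

Modulo $\ve^{m+1}$ only finitely many coefficients are involved. We may therefore put $\hbar=1/M$ for any sufficiently large integer $M$. For general $q$ the operators then act on functions on the finite set $q+\frac1M\mZ^N\subset E^N$. In this representation we let $T_i$ act as $z_i$ times the cyclic shift, with arbitrary $z_i\in\mC^*$.

For general $t\in\mC^N$, the matrix $L=\sum_kt_kL_k$ has simple spectrum at $\ve=0$. It can be diagonalized modulo $\ve^{m+1}$ in a basis which reduces at $\ve=0$ to the joint eigenbasis of the $T_i$. In this basis $[L,L_l]$ has zero diagonal. Taking the diagonal entry of (\ref{comm}) that corresponds to the constant function gives $\sum_kt_kP_{kl}(z)=0$.

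Since $t$ and $z$ are general, all $P_{kl}$ vanish at $\hbar=1/M$. These points accumulate at $0$, so the $P_{kl}$ vanish identically. This contradiction shows that the $L_k$ commute. They are algebraically independent because their leading terms are.

\medskip\noindent\emph{Step 3: return to $c=0$.} By (\ref{gauge}), the substitution
\[
T^n\mapsto\omega^{n\cdot c}\prod_{b(0)=0<b(c)}R_b\ \,T^n
\]
takes $A_0$ to $\hO_0$, and takes $A_k$ to $\hO_k$ times a power of $\omega$. It respects products, because each $R_b$ here has $m=0$ and is multiplicative along paths. The inverse of $A_0$ is the geometric series in $1-A_0$, and similarly for $\hO_0$. So the coefficient of each monomial $\omega^eT^n$ in $[\hH_k,\hH_l]$ is a finite sum, and it is the image of a coefficient of $[L_k,L_l]$. It therefore vanishes. \epf

\section{Van Diejen and classical limits}

\subsection{The limit $\omega\to0$}

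By the estimate after (\ref{O}), only $n=0$ and $n=\pm e_i$ contribute to $\hH_1$ at $\omega=0$. The coefficient of $T_i^{\pm1}$ is
\[
A_i^\pm=C^0_{\pm e_i}=\rho_\mu(\pm q_i)\prod_{j\ne i}\rho(\pm q_i+q_j)\,\rho(\pm q_i-q_j).
\]
The remaining term is $Z_0^{(1/4)}$. By (\ref{rec}) its only poles are simple ones at $\pm q_i=\zeta-\hbar/2$, $\zeta\in E[2]$, where they cancel those of $A_i^\pm$. There we have $\rho(\pm q_i+q_j)\rho(\pm q_i-q_j)=v(q_j+\zeta-\hbar/2)$. Hence
\begin{equation}\label{vD}
\hH_1\big|_{\omega=0}=\sum_{i,\pm}A_i^\pm T_i^{\pm1}+\sum_{\zeta\in E[2]}b_\zeta\prod_{j=1}^Nv\Big(q_j+\zeta-\frac\hbar2\Big)+{\rm const},
\qquad b_\zeta=-\frac{\Res_{x=\zeta-\hbar/2}\rho_\mu(x)}{\Res_{x=-\hbar}v(x)} .
\end{equation}
The second factors in (\ref{rho}) and (\ref{rhomu}) are removed by the conjugation given in Appendix A. After it, (\ref{vD}) is van Diejen's Hamiltonian with its nine couplings \cite{vD,KH}. The other $\hH_k$ become its higher integrals.

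Let $\mathbf 1=(1,\dots,1)$. The substitution
\[
(c,q,n)\mapsto\big(c+\tfrac12\mathbf 1,\ q+\tfrac\sigma2\mathbf 1,\ n+r\mathbf 1\big)
\]
permutes the affine roots and exchanges the two orbits of one-body roots. It therefore identifies the theta operators for $(\mu,\tilde\mu)$ with those for $(\tilde\mu,\mu)$. Consequently the same space of operators, presented at $c=\frac12\mathbf 1$, degenerates to the van Diejen system with couplings $\eta,\tilde\mu$. This proves Theorem \ref{main}(c).

\subsection{The limit $\hbar\to0$}

Infinitely many walls merge as $\hbar\to0$, and individual residues may diverge. The existence of the limit needs a proof.

\begin{lemma}
With the other parameters fixed, the functions $Z_n^{(d)}$ of Theorem \ref{exist} have no pole along $\hbar=0$.
\end{lemma}

\pf We use induction on $d$. Suppose that $Z_n^{(d)}=\hbar^{-p}(z(q)+O(\hbar))$ with $p>0$ and $z\ne0$, where $n$ is one of the $\lambda_i$. The elliptic function $z$ vanishes at $q_*$. To reach a contradiction it suffices to show that $z$ has no poles.

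A pole could only lie on a limit of walls, that is, on $x=0$, where $x=x_a$ or $x=x_a-\zeta$. Choose the sign of $a$ so that $h=h_a(n)\ge0$, and choose $c$ with $a(c)=0$. We work near $\hbar=0$ and a general point of this divisor.

Call an operator \emph{admissible} if it commutes with $s_a$ and satisfies (T3) along the walls $(a,j)$ near that point. Products of admissible operators are admissible, by the argument of Lemma \ref{prod}. Let $H\ge0$ be the largest value of $h_a$ on the support of an admissible operator. At a wall with $j<0$ or $j>H$, the partner of a term with $h_a=H$ is outside the support. Hence the coefficient of such a term is
\begin{equation}\label{top}
\frac{f}{\prod_{0\le j<H}(x+j\hbar)},
\end{equation}
where $f$ has no poles on the walls. Here $j$ runs over $\mZ$ or $\frac12\mZ$, according to the kind of $a$.

Conversely, let $f(q,\hbar)$ be holomorphic and $H\ge1$. Choose $\epsilon=\pm e_i$ with $\alpha\cdot\epsilon=1$. Let $G_f$ be the sum of
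\[
\frac fx\,T^\epsilon\quad\text{(two-body)}\qquad\text{or}\qquad\frac f{x(x+\hbar/2)}\,(T^\epsilon-1)\quad\text{(one-body)}
\]
and its conjugate by $s_a$. For $h_a(m)=0$ the operator $G_fG_1^{H-1}T^m$ is admissible and has no pole along $\hbar=0$. Its support lies on one line parallel to $\alpha$ and satisfies $|h_a|\le H$. Its top coefficient is (\ref{top}).

Now take the coefficient of $\omega^{d+|n-2c|^2/4}$ in $D_k^c$, and keep only the shifts in $n+\mZ\alpha$. This operator is admissible. Its terms with $|h_a|>h$ involve orders less than $d$, so they have no pole along $\hbar=0$. Remove them one after another, starting from the top, by subtracting the operators just constructed. The coefficient of $T^n$ in the remainder has the form (\ref{top}) with $H=h$.

Since $C_n^c\prod_{0\le j<h}(x+j\hbar)$ is a unit near our point, we get $Z_n^{(d)}=Z'+Z''$. Here $Z'$ has no pole along $\hbar=0$, and $Z''$ has poles only along $\hbar=0$. Thus $z$ is regular at the point. \epf

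The products $C_n^0$ also have limits as $\hbar\to0$. Replacing $T_i$ by $e^{p_i}$, we obtain classical Hamiltonians
\[
H_k(q,p)=\frac{\mathcal O_k(q,p)}{\mathcal O_0(q,p)},\qquad
\mathcal O_k=\omega^{-k/4}\sum_{n\in\mZ^N}\omega^{|n|^2/4}\,(C_n^0Z_n)\big|_{\hbar=0}\,e^{n\cdot p},
\]
where $Z_n$ belongs to $D_k$. The term of first order in $\hbar$ in $[\hH_k,\hH_l]=0$ is $\{H_k,H_l\}=0$, for the bracket $\{p_i,q_j\}=\delta_{ij}$. At $\omega=0$ the highest term of $H_k$ is a non-zero function of $q$ times $e^{p_1+\dots+p_k}$, so the $H_k$ are independent. This completes the proof of Theorem \ref{main}.

\section{Discussion}

\begin{itemize}
\item Like the commutativity theorem of \cite{K} in type $A$, our results are formal in $\omega$. Every coefficient is an elliptic function, determined by finitely many steps of (\ref{rec}). We have not proved convergence or developed a Hilbert space theory.

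\item The classical system has twenty parameters $\tau,\omega,\sigma,\eta,\mu,\tilde\mu$. For $N\ge2$ this is the number of moduli of a Lagrangian fibration of ${\rm K3}^{[N]}$ type. We expect the system to describe such fibrations near the degeneration of a K3 surface into two rational elliptic surfaces, each carrying one van Diejen system. This picture suggested the splitting $16=8+8$. It is not proved or used here.

\item Sixteen is also the number of fundamental hypermultiplets in the six-dimensional ${\rm Sp}(N)$ theory with an antisymmetric hypermultiplet \cite{Wi}. It is natural to conjecture that the $Z_n$ are instanton partition functions of this theory on $\mC^2/\mZ_2$.

\item We have excluded $\sigma=0$, where the period in the momenta is no longer accompanied by a shift of the coordinates. This is where one should look for a self-dual system extending the duality of Koornwinder polynomials.

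\item It remains to find a determinant representation or a Manakov triple for the $\hO_k$, as in \cite{GZ}.
\end{itemize}

\appendix

\section{Elliptic functions}

The function $\vth$ is odd and entire, has simple zeros at $\mZ+\tau\mZ$, and satisfies
\[
\vth(x+1)=-\vth(x),\qquad\vth(x+\tau)=-e^{-\pi i\tau-2\pi ix}\vth(x).
\]
Under $x\to x+\tau$ the two factors of (\ref{rho}) acquire the multipliers $e^{\mp2\pi i\eta}$. The two factors of (\ref{rhomu}) acquire $e^{\pm8\pi i\varkappa}$. Both functions are therefore elliptic. Their symmetrized products are
\[
v(x)=\frac{\vth(x+\eta)\vth(x+\hbar-\eta)}{\vth(x)\vth(x+\hbar)},\qquad
\rho_\mu(x)\rho_\mu(-x-\hbar)=\frac{\prod_{i=1}^8\vth(x+\mu_i)\vth(x+\hbar-\mu_i)}{\vth(2x)\vth(2x+\hbar)^2\vth(2x+2\hbar)} .
\]
Let $\Gamma$ be a non-zero meromorphic solution of $\Gamma(x+\frac\hbar2)=\vth(x)\Gamma(x-\frac\hbar2)$. The even function $\gamma_y(x)=\Gamma(y+x)\Gamma(y-x)$ satisfies
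\[
\frac{\gamma_y(x+\hbar)}{\gamma_y(x)}=-\frac{\vth(x+\frac\hbar2+y)}{\vth(x+\frac\hbar2-y)} .
\]
Conjugation by $\prod_{i<j}\gamma_{-\eta/2}(q_i+q_j)\gamma_{-\eta/2}(q_i-q_j)\prod_i\gamma_\varkappa(q_i)^2$ therefore removes the second factors of (\ref{rho}) and (\ref{rhomu}) from the coefficients $A_i^\pm$.

\section{An extension lemma}

Let a Weyl group $G$ act on $\mathbb R^N$ by reflections with a common fixed point, and let $O$ be an orbit. For a reflection $s$, let $\ell_s$ be the linear form on $\mC^N$ given by its root. Consider holomorphic germs $f_m$ at $0\in\mC^N$, indexed by a subset of $O$. Call this family \emph{compatible} if $\ell_s$ divides $f_m-f_{sm}$ whenever both germs are defined.

\begin{lemma}\label{ext}
For any $p\in\mathbb R^N$ and $R\ge0$, a compatible family on $O'=\{m\in O:|m-p|>R\}$ extends to a compatible family on $O$.
\end{lemma}

\pf After a small change of $p$ and $R$ which preserves $O'$, the points of $O$ have distinct distances from $p$. The orbit $O$ is the set of torus fixed points of a generalized flag variety, and the ordering by distance refines a Bruhat order on it.

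We use the following standard properties of the equivariant Schubert classes, restricted to the fixed points \cite{KK}. For each $m\in O$ there is a compatible family $g^m$ of polynomials on $O$ which vanishes at all points farther from $p$ than $m$, and whose value at $m$ is
\[
g^m_m=\prod_{s:\ |sm-p|>|m-p|}\ell_s .
\]
Let $m$ be the farthest point of $O'$ with $f_m\ne0$. By compatibility, $f_m$ is divisible by each of the pairwise non-proportional factors of $g_m^m$. Subtract $(f_m/g^m_m)\,g^m$ and repeat. After finitely many steps the given family is written as the restriction of a combination of the $g^m$ with holomorphic coefficients. \epf

\section{The first correction in $\omega$}

Let $\tilde b_\zeta$ be given by (\ref{vD}) with $\mu$ replaced by $\tilde\mu$, and put
\[
U(x)=\sum_{\zeta\in E[2]}\tilde b_\zeta\,v\Big(x+\zeta-\frac\hbar2\Big)+{\rm const}.
\]
This is the one-particle van Diejen potential for the second set of couplings.

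For $D_0$, the recursion at the walls $2(q_i-\sigma/2)=\pm\hbar$ gives $Z_{e_i}^{(1/4)}=U(q_i-\sigma/2)$, with the constant fixed by the normalization at $q_*$. The recursion at the walls $2q_i=\pm\hbar$ then determines $Z_0^{(1/2)}$. The result is
\begin{align*}
\hO_0=1+\omega^{1/2}\bigg(&\sum_{i,\pm}A_i^\pm\,U\Big(\pm q_i-\frac\sigma2\Big)T_i^{\pm1}\\
&+\sum_{\zeta\in E[2]}b_\zeta\,U\Big(\zeta-\frac{\hbar+\sigma}2\Big)\prod_{j=1}^Nv\Big(q_j+\zeta-\frac\hbar2\Big)+{\rm const}\bigg)+O(\omega^{3/4}).
\end{align*}
All sixteen external couplings and the twist appear already at this order.

\end{document}
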